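\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem{ques}{Question}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\ER}{\widehat{\mathbb{R}}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MO}{\mathcal{O}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Cycles of complex Julia components]{Cubic rational maps have finitely many cycles of complex Julia components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Julia component of a rational map is called complex if it is neither a point nor a Jordan curve. The number of cycles of complex Julia components is unbounded in each degree $d\geq 3$, and it has been asked whether a single map can have infinitely many. We prove that no cubic rational map can. In arbitrary degree, we show that infinitely many such cycles force a wandering Julia component which does not separate the sphere but has a preimage which does. As a consequence, the number is finite if no wandering Julia component contains two critical values, and it is finite for every real rational map with real critical values. No assumption is made on the recurrence of the critical orbits.
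\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F20}

\maketitle

\tableofcontents

\section{Introduction}

Let $f:\EC\to\EC$ be a rational map of degree $d\geq 2$, with Julia set $J(f)$ and Fatou set $F(f)$. The connected components of $J(f)$ are called \textit{Julia components}, and $f$ maps each of them onto another one. A Julia component is \textit{wandering} if its forward images are pairwise distinct, and \textit{preperiodic} otherwise. Following Cui and Peng \cite{CP21}, we call it \textit{complex} if it is neither a point nor a Jordan curve, and we put
\begin{equation*}
N(f):=\#\{\text{periodic cycles of complex Julia components of } f\}.
\end{equation*}

For a polynomial, every cycle of Julia components other than points surrounds or contains a critical point, so $N(f)\leq d-1$. This count breaks down for rational maps. In McMullen's Cantor set of circles \cite{McM88} there are infinitely many periodic Jordan curves which are \textit{buried}, that is, which meet the boundary of no Fatou component. Godillon \cite{God15} found a buried complex component in degree three. Wang and Yang \cite{WY20} showed that every connected Julia set other than the sphere can be buried in a map of higher degree, provided there are no parabolic basins or Siegel disks.

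Pilgrim and Tan \cite{PT00} proved that $N(f)<\infty$ if $f$ is geometrically finite. There is no bound in terms of the degree: for all $d\geq 3$ and $n\geq 1$, Cui and Peng \cite{CP21} constructed a hyperbolic map of degree $d$ with $N(f)=n$. At infinity in moduli space finiteness fails altogether, since Luo \cite{Luo20} found in each degree $d\geq 3$ a sequence of maps with infinitely many dynamically independent non-monomial rescaling limits. For a single map one has the following question, which is recorded in \cite{GXY25}.

\begin{ques}\label{ques}
Is there a rational map $f$ with $N(f)=\infty$?
\end{ques}

Gao, Xu and Yang \cite{GXY25} obtained finiteness under a non-recurrence hypothesis\footnote{In \cite{GXY25} a component is of complex type if its complement has at least three components. Such a component is complex in the sense used here, so our results cover both conventions.}. The companion problem for wandering components was solved in degree three by Cui, Peng and Yang \cite{CPY23}: every wandering Julia component of a cubic rational map eventually has at most two complementary components. To our knowledge, Question \ref{ques} has remained open in every degree $d\geq 3$.

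\subsection{Statement of the main results}

We answer Question \ref{ques} in degree three, the lowest degree in which the examples of Godillon, of Cui and Peng, and of Luo exist.

\begin{thm}\label{thm-cubic}
Every cubic rational map has only finitely many cycles of complex Julia components.
\end{thm}

Thus $N$ is finite at every point of the space of cubic maps, although it is unbounded there. Together with \cite{CPY23}, this shows that outside finitely many grand orbits, every Julia component of a cubic map eventually has at most two complementary components.

Theorem \ref{thm-cubic} rests on a criterion which holds in all degrees. A continuum (possibly a point) is \textit{full} if its complement in $\EC$ is connected. We call a Julia component $X$ a \textit{slit} if $X$ is full but some component of $f^{-1}(X)$ is not. The model is the segment $[-2,2]$, whose preimage under $z\mapsto z+1/z$ is the unit circle. A slit always contains two distinct critical values.

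\begin{thm}\label{thm-criterion}
Let $f$ be a rational map of degree at least two. If $f$ has no wandering slit, then all but finitely many periodic Julia components of $f$ are points or Jordan curves.
\end{thm}

The hypothesis concerns only the position of the critical values. Their orbits may be recurrent in an arbitrary way, and $f$ may have any kind of indifferent cycles and rotation domains.

\begin{cor}\label{cor-classes}
Let $f$ be a rational map of degree at least two. Then $N(f)<\infty$ in each of the following cases:
\begin{enumerate}
\item no full wandering Julia component contains two distinct critical values;
\item $f$ has real coefficients and all its critical values in $J(f)$ lie on $\ER:=\mathbb{R}\cup\{\infty\}$.
\end{enumerate}
\end{cor}

Condition (a) is due to Cui, Peng and Yang, who used it in \cite[Theorem 2.1]{CPY23} to control wandering components. Our plan of proving a criterion in all degrees and then specializing to cubic maps also follows their paper, but none of their results is used.

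We do not settle Question \ref{ques} in degree $d\geq 4$. By Theorem \ref{thm-criterion}, an example with $N(f)=\infty$ must have a wandering slit, and by a theorem of Zeng \cite{Zen26} this slit must be buried.

\subsection{The idea of the proofs}

Wang and Yang bury a Julia set by inserting, in each cycle of Fatou components, a pole surrounded by a holomorphic branched covering from an annulus to a disk. Such coverings go back to \cite{PT99} and \cite{God15}. In the version of \cite[Lemma 2.2]{WY20} there are exactly two critical values, and a continuum joining them lifts to a continuum which separates the annulus.

Similar coverings appear in our proof. If a periodic complementary component of a periodic Julia component is not a Fatou component, then a covering of this kind is already present somewhere along its cycle. The image disk therefore traps two critical values, and it carries their orbits until the next such covering is met. Either the waiting time is bounded, or the two values are attached to one preperiodic Julia component, or they lie on a wandering slit. In the first two cases all the periodic complementary components meet a finite set which does not depend on the cycle. Only finitely many Julia components can split a finite set into three parts, and Theorem \ref{thm-criterion} follows. See \S\ref{sec-criterion}.

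For a cubic map, a wandering slit leaves at most two further critical values. If they share a Fatou component, then all periodic Julia components are points. Otherwise the Julia set can only be disconnected by a Herman ring. We exclude this in \S\ref{sec-herman} and \S\ref{sec-cubic} by studying how the preimages of an invariant curve are nested, in the spirit of Shishikura's trees \cite{Shi89}.

\vskip0.2cm
\noindent\textbf{Notations.} We write $V$ for the set of critical values of $f$. The \textit{sides} of a Jordan curve are the two components of its complement, and the \textit{holes} of a Julia component $K$ are the components of $\EC\setminus K$. Holes are simply connected. Preimages and critical points are counted with multiplicity. Since there is nothing to prove otherwise, $J(f)$ is always assumed to be disconnected.

\section{Holes and slits}\label{sec-holes}

In this section we describe the action of $f$ on holes, and relate its failure to be proper to the critical values. The following standard facts will be used.

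\begin{enumerate}
\item[(F1)] The preimage of a Julia component $K$ consists of at most $d$ Julia components, each mapped onto $K$ \cite[Lemma 5.7.2]{Bea91}.
\item[(F2)] If an open set $O$ meets $J(f)$, then $f^{\circ n}(O)\supset J(f)$ for all large $n$ \cite[Theorem 4.2.5]{Bea91}.
\item[(F3)] Two distinct Julia components are separated by a Jordan curve in $F(f)$. This is a general property of components of a compact subset of $\EC$.
\item[(F4)] Every Fatou component is preperiodic. There are finitely many periodic ones, and each is an attracting or parabolic component, a Siegel disk or a Herman ring \cite{Sul85}, \cite{Shi87}.
\item[(F5)] Let $K$ be a Julia component, not a point, with $f^{\circ p}(K)=K$. Then there are a rational map $g$ of degree at least two and a quasiconformal map $\varphi:\EC\to\EC$ such that $\varphi(K)=J(g)$ and $\varphi\circ f^{\circ p}=g\circ\varphi$ on $K$ \cite[Theorem 3.4]{McM88}. In particular, $f^{\circ p}$ is not injective on $K$.
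\end{enumerate}

\subsection{The induced map on holes}

Let $K$ be a Julia component which is not a point, and let $E$ be a hole of $K$. By (F1), the set $E\cap f^{-1}(f(K))$ is compact, so it lies in a closed Jordan disk $\Delta\subset E$. Let $E^\flat$ be the component of $f^{-1}(\EC\setminus f(K))$ which contains the connected set $E\setminus\Delta$. Then $E^\flat\subset E$, the set $E\setminus E^\flat$ is compact, and these properties determine $E^\flat$. The image
\begin{equation*}
f_*E:=f(E^\flat)
\end{equation*}
is a hole of $f(K)$, and $f:E^\flat\to f_*E$ is proper.

\begin{defi}
The hole $E$ is \textit{plain} if $E^\flat=E$, and \textit{folded} otherwise.
\end{defi}

If $E$ is plain then $f(E)=f_*E$. If $E$ is folded then $E^\flat$ is multiply connected, and $E$ contains a component of $f^{-1}(f(K))$. So $K$ has at most $d-1$ folded holes.

\subsection{Coverings from multiply connected domains to disks}

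The next lemma is a converse to the annulus-to-disk construction.

\begin{lema}\label{lema:fold}
Let $D\neq\EC$ be a simply connected domain such that $f^{-1}(D)$ has a multiply connected component $U$. If $X\subset D$ is a full continuum containing $V\cap D$, then some component of $f^{-1}(X)$ is not full. In particular, $D$ contains at least two critical values.
\end{lema}

\begin{proof}
Suppose that all components of $f^{-1}(X)$ are full. At least one of them lies in $U$, so $U\setminus f^{-1}(X)$ is a domain with at least three complementary components. But it is a finite unbranched cover of the doubly connected domain $D\setminus X$, hence doubly connected. This is a contradiction. If $D$ contained at most one critical value, then $X$ could be taken to be a point, and all components of $f^{-1}(X)$ would be full.
\end{proof}

\begin{cor}\label{cor:slit}
Let $X$ be a slit and $Y$ a component of $f^{-1}(X)$ which is not full. Then $X$ contains at least two critical values, and each point of $X$ has at least two preimages in $Y$.
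\end{cor}

\begin{proof}
Choose a Jordan domain $D\supset X$ so close to $X$ that $V\cap D\subset X$ and the component $U\supset Y$ of $f^{-1}(D)$ contains no other component of $f^{-1}(X)$. If $U$ were simply connected, it would contain a hole $E$ of $Y$. This is impossible because $f(E^\flat)=\EC\setminus X$. So $U$ is multiply connected, $f:U\to D$ has degree at least two, and Lemma \ref{lema:fold} applies.
\end{proof}

\begin{lema}\label{lema:unique}
Let $K$ be a Julia component which is not a point, and let $E'$ be a hole of $f(K)$. Suppose that $V$ lies in the union of $E'$ and at most one other hole $E''$ of $f(K)$. Then there is at most one hole $E$ of $K$ with $f_*E=E'$.
\end{lema}

\begin{proof}
Choose closed Jordan disks $\Delta'\subset E'$ and $\Delta''\subset E''$ whose union contains $V$, with $\Delta''=\emptyset$ if $V\subset E'$. Put $A:=\EC\setminus(\Delta'\cup\Delta'')$, and let $\widetilde{A}$ be the component of $f^{-1}(A)$ containing $K$. Then $f:\widetilde{A}\to A$ is a covering map. The set $E'\setminus\Delta'$ is connected and its fundamental group surjects onto that of $A$. Hence its preimage $B$ in $\widetilde{A}$ is connected, and so lies in a single hole of $K$. If $f_*E=E'$, then the points of $E$ near $K$ belong to $B$. Therefore $E$ is that hole.
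\end{proof}

\section{Finiteness in the absence of wandering slits}\label{sec-criterion}

In this section we prove Theorem \ref{thm-criterion} and Corollary \ref{cor-classes}.

\subsection{A finite marking set}

Let $v\in V$. If $v\in J(f)$, let $L(v)$ be the Julia component containing $v$. If $v$ lies in a simply connected Fatou component $U$, let $L(v)$ be the Julia component containing $\partial U$. Otherwise $L(v)$ is not defined. Let $\ML$ be the finite set of all the $L(v)$.

A hole of a Julia component $L$ which misses $J(f)$ is a Fatou component with boundary in $L$. By (F4), this can only happen if $L$ is preperiodic. We can therefore fix a finite family $\MO$ of open sets, each meeting $J(f)$, which consists of:
\begin{enumerate}
\item[(O1)] for each multiply connected Fatou component $U$ meeting $V$, the two sides of a Jordan curve in $U$ which separates $J(f)$;
\item[(O2)] for each two distinct members of $\ML$, the two sides of a Jordan curve in $F(f)$ which separates them; and
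\item[(O3)] for each wandering $L\in\ML$ which is not full, two distinct holes of $L$.
\end{enumerate}
By (F2) there is an integer $n_0$ such that
\begin{equation}\label{equ:n0}
f^{\circ n}(O)\supset J(f) \quad\text{for all } O\in\MO \text{ and } n\geq n_0.
\end{equation}
Let $\ML_0$ be the finite set of Julia components $f^{\circ n}(L)$, where $n\geq 0$ and $L\in\ML$ is preperiodic. Let $Z$ be a finite set which contains $V\cup f(V)\cup\dots\cup f^{\circ n_0}(V)$ and meets each member of $\ML_0$.

\begin{defi}
A cycle of Julia components which are not points is \textit{exceptional} if one of its members belongs to $\ML_0$, or has a hole which is a periodic Fatou component, or has three holes meeting $Z$. Otherwise it is \textit{ordinary}.
\end{defi}

\begin{lema}\label{lema:exceptional}
There are only finitely many exceptional cycles.
\end{lema}

\begin{proof}
The first two conditions hold for finitely many Julia components, by (F4). For the third, suppose that three given points lie in distinct holes of $K$. Any other Julia component $K'$ lies in one hole $E$ of $K$. At least two of the three points lie in the connected set $\EC\setminus E$, and hence in the same hole of $K'$. So each triple of points of $Z$ accounts for at most one Julia component.
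\end{proof}

\subsection{Periodic holes are marked}

We now fix an ordinary cycle. Its members contain no critical values, and $f_*$ acts on the set of all their holes.

\begin{lema}\label{lema:preperiodic}
Every hole of the cycle is preperiodic under $f_*$.
\end{lema}

\begin{proof}
There are finitely many folded holes, so an infinite orbit contains a hole $E$ such that all the holes $f_*^nE$ with $n\geq 0$ are plain and distinct. Each set $f^{\circ n}(E)=f_*^nE$ omits a Julia component, so $E\subset F(f)$ by (F2). Then $E$ is a wandering Fatou component, contrary to (F4).
\end{proof}

\begin{prop}\label{prop-marked}
If $f$ has no wandering slit, then every periodic hole of an ordinary cycle meets $Z$.
\end{prop}

\begin{proof}
Let $E$ be a periodic hole. If its orbit consisted of plain holes, then $E$ would be a periodic Fatou component by (F2), and the cycle would be exceptional. So the orbit contains a folded hole. Let $E_0$ be the image under $f_*$ of the last folded hole preceding $E$. Then
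\begin{equation*}
E=f^{\circ k}(E_0) \quad\text{for some } k\geq 0,
\end{equation*}
and $f^{-1}(E_0)$ has a multiply connected component. By Lemma \ref{lema:fold}, $E_0$ meets $V$. If $k\leq n_0$, then $E$ meets $Z$ and we are done.

Assume that $k>n_0$. Since $E$ does not contain $J(f)$, it follows from \eqref{equ:n0} that $E_0$ contains no member of $\MO$. Note that a Jordan curve in $F(f)$ which meets $E_0$ lies in $E_0$, and then one of its sides lies in $E_0$ as well.

Let $v\in V\cap E_0$. If $v\in F(f)$, then its Fatou component lies in $E_0$, and so is simply connected by (O1). Hence $L(v)$ is defined in all cases. It meets $\overline{E}_0$, and it is not a member of our cycle because the cycle is ordinary. Therefore $L(v)\subset E_0$. By (O2), the component $L:=L(v)$ is the same for all $v\in V\cap E_0$.

Suppose that $L$ is wandering. Then it does not contain the boundary of a Fatou component, so $V\cap E_0\subset L$. The connected set $\EC\setminus E_0$ lies in one hole of $L$, and any other hole of $L$ lies in $E_0$. By (O3), $L$ is full. Lemma \ref{lema:fold} now shows that $L$ is a wandering slit, which is excluded.

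Thus $L$ is preperiodic. Then $E$ contains $f^{\circ k}(L)\in\ML_0$, and so $E$ meets $Z$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm-criterion}}]
By Lemma \ref{lema:exceptional}, it suffices to show that each member $K$ of an ordinary cycle is a Jordan curve.

Let $E'$ be a periodic hole of the cycle. It meets $Z$ by Proposition \ref{prop-marked}, so at most one other hole of the same Julia component meets $Z$. Since $V\subset Z$, Lemma \ref{lema:unique} shows that the only hole of the cycle mapped to $E'$ by $f_*$ is its periodic predecessor. By Lemma \ref{lema:preperiodic}, all holes of the cycle are then periodic. They all meet $Z$, so $K$ has at most two holes.

Let $p$ be the period of $K$ and let $g$ be given by (F5). Since $f^{\circ p}$ is locally injective on $K$, the map $g$ is locally injective on $J(g)$. As $J(g)$ is perfect and completely invariant, it contains no critical point of $g$. Now $g$ has at most two Fatou components. They are simply connected, so each contains at most $\deg(g)-1$ of the $2\deg(g)-2$ critical points. Hence there are exactly two, and $g$ has degree $\deg(g)$ on each of them. They are therefore completely invariant under $g^{\circ 2}$, and $J(g)$ is the boundary of both.

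A connected Julia set without critical points is locally connected \cite{TY96}, and a locally connected continuum which is the common boundary of two complementary domains is a Jordan curve. So $K=\varphi^{-1}(J(g))$ is a Jordan curve.
\end{proof}

\begin{proof}[{Proof of Corollary \ref{cor-classes}}]
Part (a) follows from Theorem \ref{thm-criterion} and Corollary \ref{cor:slit}.

For (b), suppose that a full wandering Julia component $X$ contains two critical values $v_1\neq v_2$. They lie on $\ER$, so $X$ is symmetric under complex conjugation. We claim that $X$ contains one of the two arcs of $\ER$ joining $v_1$ to $v_2$. If not, there is a path in $\EC\setminus X$ from one of these arcs to the other. Folding the sphere onto the closed upper half-plane, we get a path and a continuum in a closed disk which are disjoint and join linked pairs of boundary points. This is impossible.

Thus $X$ contains an interval $I\subset\ER$, and the iterates of $I$ are pairwise disjoint. For a $C^2$ map of the circle with non-flat critical points, the iterates of such an interval converge to a periodic orbit \cite[Chapter IV, Theorem A]{MS93}. This orbit has a real multiplier, so it is attracting, repelling or parabolic. A point of $J(f)$ can converge to such an orbit only by landing on it. Hence $X$ is preperiodic, a contradiction. So (a) applies.
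\end{proof}

\section{Preimages of an invariant curve in a Herman ring}\label{sec-herman}

In this section $f$ has arbitrary degree and has a Herman ring. We rule out certain configurations of curves, in preparation for the cubic case.

Let $\gamma$ be one of the analytic Jordan curves in the ring which are invariant under the first return map, and assume that it misses the forward orbits of the critical points. This excludes only countably many such curves. Let $\Gamma_0$ be the union of the forward images of $\gamma$, and put
\begin{equation*}
\Gamma_n:=f^{-n}(\Gamma_0) \quad\text{and}\quad \Gamma:=\bigcup_{n\geq 0}\Gamma_n.
\end{equation*}
Each $\Gamma_n$ is a finite union of disjoint Jordan curves, and $\Gamma_n\subset\Gamma_{n+1}$. So any two curves of $\Gamma$ are equal or disjoint. The curves of $\Gamma_0$ are permuted homeomorphically by $f$.

Each component of $\EC\setminus\Gamma_0$ contains a boundary component of a Herman ring. Pulling back, we see that \textit{both sides of every curve of $\Gamma$ meet $J(f)$}. By (F2), no such side is mapped into itself by an iterate of $f$.

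\subsection{Univalent maps cannot permute the boundary curves}

The following lemma is a version of the familiar fact that a rational map has no Levy cycle.

\begin{lema}\label{lema:levy}
Let $\Delta_1,\dots,\Delta_r$ be disjoint closed Jordan disks, where $r\geq 1$, and let $\Omega$ be the complement of their union. Let $\psi:\EC\to\EC$ be a homeomorphism which agrees on $\Omega$ with $f^{\circ k}$ or with a branch of $f^{-k}$, for some $k\geq 1$. If $\psi(\Omega)\subset\Omega$, then $\Delta_i\subset\psi(\Delta_i)$ for some $i$.
\end{lema}

\begin{proof}
Each $\Delta_i$ misses $\psi(\Omega)$, so $\Delta_i\subset\psi(\Delta_{\iota(i)})$ for a unique index $\iota(i)$. Suppose that $\iota$ has no fixed point. Then it has a cycle of length $s\geq 2$. For two distinct indices $i$, $j$ in this cycle, we have $\Delta_i\subset\psi^{\circ s}(\Delta_i)$ and $\Delta_j\subset\psi^{\circ s}(\Delta_j)$. Let $\sigma\subset\Omega$ be a Jordan curve separating $\Delta_i$ from $\Delta_j$. All the curves $\psi^{\circ sn}(\sigma)$ also separate these two disks, so their spherical diameters do not tend to zero.

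A holomorphic self-map of a hyperbolic domain either has an attracting fixed point, or has all orbits tending to the boundary, or has finite order, or is an irrational rotation of a disk, punctured disk or annulus \cite[Theorem 5.2]{Mil06}. In the first two cases the spherical diameters of the iterates of any compact set tend to zero. In the third case an iterate of $f$ would be the identity. In the fourth case $\psi$ preserves each boundary curve of $\Omega$, and $\iota$ is the identity. All four cases are impossible.
\end{proof}

\begin{lema}[{A root domain}]\label{lema:root}
Suppose that the Herman ring has period at least two, and let $m\geq 0$. Then there are a component $\Omega$ of $\EC\setminus\Gamma_m$ and a component $\Omega_1$ of $f^{-1}(\Omega)$ such that $\Omega_1\subset\Omega$ and $f:\Omega_1\to\Omega$ has degree at least two.
\end{lema}

\begin{proof}
Consider the finite tree whose vertices are the components of $\EC\setminus\Gamma_{m+1}$ and whose edges are the curves of $\Gamma_{m+1}$. No such curve $\sigma$ is fixed by $f$, so we can orient the edge $\sigma$ towards the side containing $f(\sigma)$. A finite oriented tree has a vertex $\Omega_1$ with no outgoing edge. This means that
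\begin{equation}\label{equ:sink}
f(\partial\Delta)\cap\Delta=\emptyset \quad\text{for every component } \Delta \text{ of } \EC\setminus\Omega_1.
\end{equation}

The domain $\Omega:=f(\Omega_1)$ is a component of $\EC\setminus\Gamma_m$, so it either contains $\Omega_1$ or is disjoint from it. In the latter case $\overline{\Omega}$ lies in a component $\Delta$ of $\EC\setminus\Omega_1$, and $f(\partial\Delta)\subset\partial\Omega\subset\Delta$, contrary to \eqref{equ:sink}. So $\Omega_1\subset\Omega$.

If the degree were one, then the inverse of $f:\overline{\Omega}_1\to\overline{\Omega}$ would extend to a homeomorphism $\psi$ of $\EC$. By Lemma \ref{lema:levy}, some component $\Delta_i$ of $\EC\setminus\Omega$ lies in the component $\Delta:=\psi(\Delta_i)$ of $\EC\setminus\Omega_1$. Since $f(\partial\Delta)=\partial\Delta_i$, this again contradicts \eqref{equ:sink}.
\end{proof}

\begin{lema}[{No inversion}]\label{lema:inversion}
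Let $D$ be a side of a curve of $\Gamma$, and let $G=f^{\circ k}$ with $k\geq 1$ be injective on $\overline{D}$. Then $\EC\setminus G(\overline{D})$ is not contained in $D$.
\end{lema}

\begin{proof}
Suppose that it is. Extend $G|_{\overline{D}}$ to a homeomorphism $\psi$ of $\EC$, and put $\Delta_0:=\EC\setminus D$ and $\Delta_n:=\psi^{\circ n}(\Delta_0)$. Then $\Delta_1\subset\overline{D}$. If $G(\partial D)=\partial D$, then $\partial D$ is a curve of $\Gamma_0$ and $G$ exchanges its two sides near the curve. This is impossible, since $G$ then acts on the Herman ring as a rotation. Hence $\Delta_1\subset D$.

As long as $\Delta_n\subset D$, we have $\Delta_{n+1}=G(\Delta_n)$. The interior of $\Delta_1$ meets $J(f)$, and $D$ does not contain $J(f)$. So by (F2) there is a least $r\geq 2$ such that $\Delta_r$ meets $\Delta_0$. The disks $\Delta_0,\dots,\Delta_{r-1}$ are pairwise disjoint, and so are $\Delta_1,\dots,\Delta_r$. The disks $\Delta_0$ and $\Delta_r$ are bounded by curves of $\Gamma$, they intersect, and both miss $\Delta_1$. Hence one of them contains the other.

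If $\Delta_0\subset\Delta_r$, apply Lemma \ref{lema:levy} to $\psi$ and the disks $\Delta_0,\dots,\Delta_{r-1}$. If $\Delta_r\subset\Delta_0$, apply it to $\psi^{-1}$ and the disks $\Delta_1,\dots,\Delta_r$. In both cases each disk is disjoint from its image, and we get a contradiction.
\end{proof}

\subsection{Annulus-to-disk coverings of degree two}

We next exclude a return map which behaves like $z\mapsto z+1/z$ around a wandering slit.

\begin{lema}\label{lema:return}
Let $X$ be a full wandering Julia component, and let $G=f^{\circ k}$ with $k\geq 1$. Let $H_0$ and $H_1$ be sides of curves of $\Gamma_0$ with $X\subset H_1\subset H_0$ and $G(\partial H_0)=\partial H_1$. Then there is no Julia component $Y\subset H_0$ with $G(Y)=X$ such that
\begin{enumerate}
\item $H_0\setminus Y$ consists of a hole $T$ of $Y$ and an annulus $A$; and
\item $G:T\to\EC\setminus X$ and $G:A\to H_1\setminus X$ are conformal isomorphisms.
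\end{enumerate}
\end{lema}

\begin{proof}
Suppose that $Y$ exists. If $H_n\subset H_0$ is a side of a curve of $\Gamma_0$ and contains $Y$, then it also contains $T$, and
\begin{equation*}
H_{n+1}:=X\cup G(A\cap H_n)
\end{equation*}
is a side of the curve $G(\partial H_n)$. For $n=0$ this agrees with the given $H_1$, and by induction $H_{n+1}\subset H_n$. Since $\Gamma_0$ has finitely many curves, one of the following two cases occurs.

\textit{Case 1: $H_{n+1}=H_n$ for some $n$.} The Herman ring containing $\partial H_n$ is rotated by $G$, and one of its boundary components lies in $H_n$. The Julia component $K\subset H_0$ containing this boundary component is not a point and satisfies $G(K)=K$. It differs from the wandering component $Y$, so it lies in $A$ or in $T$. Thus $G$ is injective on $K$, contrary to (F5).

\textit{Case 2: there is $n\geq 1$ such that $H_{n-1}$ contains $Y$ and $D:=H_n$ does not.} Then $\overline{D}$ misses $Y\cup\partial H_0$, so it lies in $A$ or in $T$, and $G$ is injective on $\overline{D}$. Let $D'$ be the preimage of $\EC\setminus\overline{D}$ in $T$. It is a side of a curve of $\Gamma$, the map $G$ is injective on $\overline{D'}$, and
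\begin{equation*}
G(H_{n-1}\setminus\overline{D'})= D.
\end{equation*}
Both $D$ and $D'$ lie in $H_{n-1}$, so they are disjoint or nested. If they are disjoint, then $G(D)\subset D$, which is impossible. If $D\subset D'$, then $\EC\setminus G(\overline{D'})=D\subset D'$. If $D'\subset D$, then $\EC\setminus G(\overline{D})\subset D$. The last two inclusions contradict Lemma \ref{lema:inversion}.
\end{proof}

\section{The cubic case}\label{sec-cubic}

In this section we prove Theorem \ref{thm-cubic}. Until the final proof, $f$ is a cubic rational map with a wandering slit $X$, and $Y$ is a component of $f^{-1}(X)$ which is not full.

\subsection{The position of the critical values}

\begin{lema}\label{lema:sheets}
Either $V\subset X$ and $f^{-1}(\EC\setminus X)$ has three components, or $f^{-1}(\EC\setminus X)$ has two components $T$ and $W$, on which $f$ has degree one and two respectively. In the second case, $W$ contains at most two critical points, $Y$ has exactly two holes, and one of them is $T$.
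\end{lema}

\begin{proof}
Each hole $E$ of $Y$ contains the component $E^\flat$ of $f^{-1}(\EC\setminus X)$. So there are at least two components, and the alternative follows since $d=3$. In the second case, $W$ has at most two ends, and hence at most two critical points by the Riemann--Hurwitz formula. Moreover $Y$ has exactly two holes, and one of them satisfies $E^\flat=T$. As $T$ is simply connected, this hole is plain.
\end{proof}

\begin{prop}\label{prop-two-values}
If some Fatou component contains two distinct critical values, then every periodic Julia component of $f$ is a point.
\end{prop}

\begin{proof}
Join the two critical values by a Jordan arc $\eta\subset F(f)$. By Lemma \ref{lema:sheets}, they are the images of the two critical points in $W$. Hence $W\cap f^{-1}(\eta)$ is a Jordan curve, and it cuts $W$ into two domains, on each of which $f$ has degree one. So $f$ is injective on every component of $f^{-1}(\EC\setminus(X\cup\eta))$. Every periodic Julia component lies in one of these components, because its image misses $X\cup\eta$. The result follows from (F5).
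\end{proof}

\begin{lema}\label{lema:ring}
Suppose that each Fatou component contains at most one critical value. Then $f$ has a Herman ring, and the curve $\gamma$ of \S\ref{sec-herman} can be chosen so that, for some $m\geq 0$, a curve of $\Gamma_m$ separates $X$ from $Y$.
\end{lema}

\begin{proof}
By Lemma \ref{lema:fold}, every component of the preimage of a simply connected domain in $F(f)$ is simply connected. A periodic attracting or parabolic component is an increasing union of components of iterated preimages of a small disk or a petal, so it is simply connected. By (F4), every multiply connected Fatou component is therefore eventually mapped onto a Herman ring.

By (F3), there is a Jordan curve $\sigma\subset F(f)$ separating $X$ from $Y$. Its Fatou component is multiply connected, so $f^{\circ m}(\sigma)$ lies in a Herman ring for some $m\geq 0$. Choose a closed annulus $R$ in this ring which contains $f^{\circ m}(\sigma)$ and is bounded by two invariant curves missing the critical orbits. The component of $f^{-m}(R)$ containing $\sigma$ lies in $F(f)$, is bounded by finitely many Jordan curves, and separates $X$ from $Y$. So one of its boundary curves separates $X$ from $Y$. Let $\gamma$ be the image of that curve under $f^{\circ m}$.
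\end{proof}

\subsection{Excluding Herman rings}

\begin{prop}\label{prop-herman}
Some Fatou component of $f$ contains two distinct critical values.
\end{prop}

\begin{proof}
Suppose not, and let $\gamma$ and $m$ be given by Lemma \ref{lema:ring}.

\textit{Step 1: the ring is not fixed.} Assume that $f(\gamma)=\gamma$, and let $S$ be a side of $\gamma$. The points of $S$ near $\gamma$ are mapped into $S$, but $f(S)\not\subset S$. Hence $S$ contains another curve of $f^{-1}(\gamma)$. As this holds for both sides, $f^{-1}(\gamma)$ consists of three curves, each mapped homeomorphically. Moreover, each side $S$ contains an annulus which is mapped onto $S$ with degree two. Each of these two annuli contains two of the four critical points, so each side contains at most two critical values.

Now let $S$ be the side containing $X$. By Corollary \ref{cor:slit}, the annulus $S\setminus X$ contains no critical value. Each component of its preimage is an annulus with a boundary curve in $f^{-1}(\gamma)$, so $f$ is injective on it. The Julia component containing the boundary component of the ring in $S$ is fixed and lies in $S\setminus X$. Hence it lies in one of these annuli, contrary to (F5).

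\textit{Step 2: the root domain misses $X$.} By Step 1, Lemma \ref{lema:root} provides $\Omega_1\subset\Omega$. If $X\subset\Omega$, then by Corollary \ref{cor:slit} the component of $f^{-1}(\Omega)$ containing $Y$ has degree at least two. Since $d=3$, it must be $\Omega_1$. But then $X$ and $Y$ both lie in $\Omega$, although a curve of $\Gamma_m$ separates them.

Therefore $\Omega\subset\EC\setminus X$, and we are in the second case of Lemma \ref{lema:sheets}, with
\begin{equation*}
f^{-1}(\Omega)=\Omega_1\cup\Omega_2, \quad \Omega_1\subset W \quad\text{and}\quad \Omega_2\subset T.
\end{equation*}
For a curve of $\Gamma_0$, call the side containing $\Omega$ its \textit{outer side} and the other one its \textit{inner side}. An inner side misses $\Omega_1$, and it either contains $\Omega_2$ or misses it.

\textit{Step 3: the action on inner sides.} Let $S$ be an inner side, and let $S'$ be the inner side of $f(\partial S)$. Since $f$ is a homeomorphism on $\partial S$, the argument principle shows that the number of preimages in $S$ is constant on each side of $f(\partial S)$, and that the two numbers differ by one. The number for the outer side is one if $\Omega_2\subset S$, and zero otherwise. There are three types.

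\begin{enumerate}
\item[(I)] \textit{$S$ misses $\Omega_2$.} Then $f$ maps $\overline{S}$ homeomorphically onto $\overline{S'}$.
\item[(II)] \textit{$S$ contains $\Omega_2$ and misses $Y$.} Then $\overline{S}\subset T$. So $f$ is injective on $\overline{S}$, and $f(S)$ is the outer side of $f(\partial S)$. As $f(T)$ misses $X$, we have $X\subset S'$.
\item[(III)] \textit{$S$ contains $\Omega_2$ and $Y$.} Each point of $X$ has at least two preimages in $Y$. Hence $X\subset S'$, and each point of $S'$ has exactly two preimages in $S$. The connected set $\EC\setminus S$ misses $Y$ and meets $W$, so $T\subset S$. Since $f:T\to\EC\setminus X$ is a conformal isomorphism, counting preimages shows that $f$ maps the annulus $S\setminus(Y\cup T)$ conformally onto $S'\setminus X$.
\end{enumerate}

\textit{Step 4: the contradiction.} If all inner sides were of type (I), an iterate of $f$ would map each of them onto itself. So some inner side is of type (II) or (III), and therefore some inner side contains $X$. The inner sides containing $X$ all miss $\Omega$, so they are nested. Let $H_0$ be the largest one.

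The curves of $\Gamma_0$ form a single cycle. Following $H_0$ through sides of type (I), we reach after $k\geq 0$ steps an inner side $S=f^{\circ k}(H_0)$ of type (II) or (III), and $f^{\circ k}:\overline{H}_0\to\overline{S}$ is a homeomorphism. Put $G:=f^{\circ(k+1)}$ and $H_1:=S'$. Then $X\subset H_1$, and hence $H_1\subset H_0$ by the choice of $H_0$.

If $S$ is of type (II), then $G$ is injective on $\overline{H}_0$ and $\EC\setminus G(\overline{H}_0)=H_1\subset H_0$. This contradicts Lemma \ref{lema:inversion}. If $S$ is of type (III), then the preimages of $Y$, $T$ and $S\setminus(Y\cup T)$ under $f^{\circ k}|_{H_0}$ form the configuration excluded by Lemma \ref{lema:return}.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm-cubic}}]
Let $f$ be a cubic rational map. If $f$ has no wandering slit, then $N(f)<\infty$ by Theorem \ref{thm-criterion}. If it has one, then $N(f)=0$ by Propositions \ref{prop-herman} and \ref{prop-two-values}.
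\end{proof}

\begin{rmk}
The degree is used only in \S\ref{sec-cubic}. For $d\geq 4$, a slit and a Fatou component with two critical values need not account for all the critical points, so the proof of Proposition \ref{prop-two-values} does not extend.
\end{rmk}

\end{document}
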